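\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,a4,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Partial data for quasilinear conductivities]{A short proof of partial data uniqueness for quasilinear conductivity equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kian, Krupchyk and Uhlmann proved that measurements on any open piece of the boundary determine a conductivity of the form $\gamma(x,u,\omega\cdot\nabla u)$ or $\gamma(x,u)$, in every dimension $n\ge 2$. We give a short elementary proof of both theorems. The linearized identity is tested on Kelvin transforms of harmonic exponentials with a pole inside the domain, and this reduces the problem to a classical lemma on the Laplace transform in one variable. Neither the Segal--Bargmann transform nor an approximation theorem is needed.
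\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $\Omega$ is a bounded connected open subset of $\R^n$, $n\ge2$, with $C^\infty$ boundary, $\Gamma$ is any non-empty open subset of $\p\Omega$, and $\omega\in\R^n$ is a unit vector. Functions are complex valued, and the dot product on $\C^n$ is bilinear. We study the quasilinear problem
\begin{equation}\label{eq_quasi}
\begin{cases}
\div(\gamma(x,u,\omega\cdot\nabla u)\nabla u)=0&\text{in }\Omega,\\
u=\lambda+f&\text{on }\p\Omega,
\end{cases}
\end{equation}
where $\lambda\in\C$ and, for some $0<\alpha<1$,
\begin{itemize}
\item[(i)] $\gamma(\cdot,\tau,z)$ is an entire function of $(\tau,z)\in\C^2$ with values in $C^{1,\alpha}(\overline\Omega)$,
\item[(ii)] $\gamma(\cdot,\tau,0)=1$ for every $\tau\in\C$.
\end{itemize}
If $f$ is small in $C^{2,\alpha}(\p\Omega)$, with a threshold depending on $\gamma$ and $\lambda$, then exactly one solution of \eqref{eq_quasi} is close to $\lambda$ in $C^{2,\alpha}(\overline\Omega)$, see Appendix \ref{app}. Writing $\nu$ for the outward unit normal, we record its flux through $\Gamma$ by the partial Dirichlet--to--Neumann map
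\[
\Lambda^\Gamma_\gamma(\lambda+f)=\gamma(x,u,\omega\cdot\nabla u)\,\p_\nu u|_\Gamma,\qquad \supp f\subset\Gamma.
\]
Our aim is a simple proof of the following theorem of Kian, Krupchyk and Uhlmann \cite{KKU}.

\begin{thm}\label{thm_main}
Let $\gamma_1,\gamma_2$ satisfy (i) and (ii), and let $\Sigma\subset\C$ have a limit point in $\C$. Suppose that for each $\lambda\in\Sigma$ the equality $\Lambda^\Gamma_{\gamma_1}(\lambda+f)=\Lambda^\Gamma_{\gamma_2}(\lambda+f)$ holds for all sufficiently small $f\in C^{2,\alpha}(\p\Omega)$ supported in $\Gamma$. Then $\gamma_1=\gamma_2$ on $\overline\Omega\times\C\times\C$.
\end{thm}

The second theorem of \cite{KKU} concerns the semilinear problem
\begin{equation}\label{eq_semi}
\div(\gamma(x,u)\nabla u)=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\p\Omega,
\end{equation}
under the hypotheses
\begin{itemize}
\item[(a)] $\gamma(\cdot,\tau)$ is an entire function of $\tau\in\C$ with values in $C^{1,\alpha}(\overline\Omega)$,
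\item[(b)] $\gamma(\cdot,0)=1$.
\end{itemize}
Here $\Lambda^\Gamma_\gamma(f)=\gamma(x,u)\p_\nu u|_\Gamma$, where $u$ is the small solution of \eqref{eq_semi}.

\begin{thm}\label{thm_semi}
Let $\gamma_1,\gamma_2$ satisfy (a) and (b). Suppose that $\Lambda^\Gamma_{\gamma_1}(f)=\Lambda^\Gamma_{\gamma_2}(f)$ for all sufficiently small $f\in C^{2,\alpha}(\p\Omega)$ supported in $\Gamma$. Then $\gamma_1=\gamma_2$ on $\overline\Omega\times\C$.
\end{thm}

\begin{rem}
With data on the whole boundary, conductivities $\gamma(x,u)$ were recovered in \cite{Sun}, and conductivities $\gamma(x,u,\nabla u)$, for $n\ge3$, in \cite{CFKKU}. The recent paper \cite{WZ} treats $\gamma(x,u,\nabla u)$ with partial data when $n=2$, assuming that the two conductivities agree to infinite order on $\p\Omega$.
\end{rem}

As in \cite{KKU}, both theorems are reduced by linearization to a statement about the space
\[
\mathcal H_\Gamma=\{u\in C^\infty(\overline\Omega):\ \Delta u=0,\ \supp(u|_{\p\Omega})\subset\Gamma\}.
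\]
Higher order linearization for elliptic equations was developed in \cite{FO}, \cite{LLLS}. We use an expansion in a single parameter, in the spirit of \cite{KN}, and look only at the first order at which the two conductivities differ. Let $L$ be one of the two operators $Lu=\omega\cdot\nabla u$ and $Lu=u$, let $m\ge2$, and put
\[
Q(u_1,\dots,u_{m+1})=\sum_{k=1}^m\bigg(\prod_{j=1,\,j\ne k}^m Lu_j\bigg)\nabla u_k\cdot\nabla u_{m+1}.
\]
The next statement combines the two density theorems of \cite{KKU}.

\begin{thm}\label{thm_density}
If $q\in L^\infty(\Omega)$ and
\begin{equation}\label{eq_orth}
\int_\Omega q\,Q(u_1,\dots,u_{m+1})\,dx=0\quad\text{for all }u_1,\dots,u_{m+1}\in\mathcal H_\Gamma,
\end{equation}
then $q=0$.
\end{thm}

The model for Theorem \ref{thm_density} is the density of products of two functions in $\mathcal H_\Gamma$, due to Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} and adapted to gradients in \cite{KU}. The proof in \cite{KKU} follows these papers. Vanishing near a boundary point is obtained from the Segal--Bargmann transform and a variant of Kashiwara's watermelon argument. It is then propagated along curves through a family of smoothed subdomains, which requires a Runge theorem in $W^{1,m+1}$. The recent extension of \cite{DKSU} to analytic backgrounds \cite{BLU} also uses Runge approximation, together with analytic microlocal analysis.

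We take from \cite{DKSU} the Kelvin transform, the corrected exponentials, the splitting of a frequency into two null vectors, and the continuation of the orthogonality relation in the position of the sources. The last idea is attributed there to Alessandrini, Isozaki and Uhlmann. Our argument differs in three ways.

First, we work in one fixed domain and put the pole of the Kelvin transform inside it, at the center of a ball where $q=0$. The local result then applies directly to functions with interior sources, and nothing has to be approximated.

Second, we fix the tangential frequency and let only the real normal frequency grow. A one-dimensional lemma going back to Phragm\'en then replaces the watermelon argument.

Third, we cancel unwanted terms exactly. The Kelvin transform does not preserve the form of $Q$: it makes $\omega$ variable and, for $n\ge3$, creates lower order terms. When $L=\omega\cdot\nabla$, subtracting two instances of the orthogonality relation leaves a Cauchy--Riemann equation for a multiple of $q$. When $L=1$, adding two instances leaves the Laplace equation for $q$.

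Section \ref{sec_density} contains the proof of Theorem \ref{thm_density}. Theorems \ref{thm_main} and \ref{thm_semi} are deduced from it in Sections \ref{sec_main} and \ref{sec_semi}, and Appendix \ref{app} deals with the forward problem. No result of the papers just cited is used.

\section{Proof of Theorem \ref{thm_density}}\label{sec_density}

Let $G\subset\R^n$ be a bounded connected open set with $C^\infty$ boundary. It will eventually be a slight enlargement of $\Omega$. We recall from Schauder theory \cite[Theorems 6.14 and 6.19]{GT} that
\begin{equation}\label{eq_schauder}
C^{2,\alpha}(\overline G)\ni u\mapsto(\Delta u,u|_{\p G})\in C^{\alpha}(\overline G)\times C^{2,\alpha}(\p G)
\end{equation}
is an isomorphism, and that $u\in C^\infty(\overline G)$ when the data are smooth.

Let $q\in L^\infty(G)$ be extended by zero, and let $K=\supp q$. For an open set $U\subset G$, put
\[
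\mathcal A(U)=\{u\in C^\infty(\overline G):\ u|_{\p G}=0,\ \Delta u\in C_0^\infty(U)\}.
\]
We call $q$ \emph{invisible from $U$} if $\int_G q\,Q(u_1,\dots,u_{m+1})\,dx=0$ whenever all the $u_l$ belong to $\mathcal A(U)$.

\subsection{Local result}

\begin{prop}\label{prop_local}
Let $B$ be an open ball with $\overline B\subset G$. If $q$ vanishes in $B$ and is invisible from $B$, then $q$ vanishes in a neighborhood of $\overline B$.
\end{prop}

The proof uses the following classical fact. The series in its proof is Phragm\'en's, and is familiar from elementary proofs of the Titchmarsh convolution theorem, see \cite[Section VI.5]{Yosida}.

\begin{lem}\label{lem_laplace}
Let $T$ be a compactly supported distribution on $\R^n$ and let $c\in\R$. Suppose that for each $\xi\in\R^n$ with $\xi_1=0$,
\[
\langle T,e^{(\sigma e_1+i\xi)\cdot y}\rangle=O(e^{c\sigma}),\qquad\sigma\to+\infty.
\]
Then $T=0$ in $\{y_1>c\}$.
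\end{lem}

\begin{proof}
Convolving $T$ with a mollifier supported in $\{|y|\le\varepsilon\}$ preserves the hypothesis, with $c+\varepsilon$ in place of $c$. We may therefore assume that $T\in C_0^\infty(\R^n)$. Write $y=(t,y')$, fix $\xi=(0,\xi')$, and set $h(t)=\int T(t,y')e^{i\xi'\cdot y'}dy'$. For $b>c$ and large $\sigma$,
\[
\int h(t)\big(1-\exp(-e^{\sigma(t-b)})\big)\,dt
=\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k!}e^{-k\sigma b}\int h(t)e^{k\sigma t}\,dt
=O(e^{-(b-c)\sigma}).
\]
As $\sigma\to\infty$, the left side tends to $\int_b^\infty h\,dt$ by dominated convergence. Hence this integral vanishes for all $b>c$, and $h=0$ on $(c,\infty)$. Since $\xi'$ is arbitrary, Fourier inversion in $y'$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_local}]
Rigid motions and dilations only rotate $\omega$ and multiply $Q$ by a constant. So we may take $B=B(0,1)$, and it is enough to show that $q$ vanishes near $e_1$.

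\smallskip
\emph{Step 1. Exponentials with a pole in $B$.} For $x\neq0$ and $\zeta\in\C^n$, set
\[
\kappa(x)=\frac{x}{|x|^2},\qquad \Phi(x)=|x|^{2-n},\qquad E_\zeta(x)=\Phi(x)e^{\zeta\cdot\kappa(x)}.
\]
If $\zeta$ is null, that is $\zeta\cdot\zeta=0$, then $E_\zeta$ is the Kelvin transform of the harmonic function $e^{\zeta\cdot y}$, and so it is harmonic in $\R^n\setminus\{0\}$. Let $r_\zeta$ be the harmonic function in $G$ equal to $E_\zeta$ on $\p G$. Fix a smooth function $\chi$ with $\chi=0$ near $0$ and $\chi=1$ for $|x|\ge1/2$. Then $\chi E_\zeta-r_\zeta$ belongs to $\mathcal A(B)$, and it equals $E_\zeta-r_\zeta$ where $|x|\ge1/2$.

We have $|\kappa|\le1$ on $K$, whereas $|\kappa|\le1-\beta$ on $\p G$ for some $0<\beta<1$. By \eqref{eq_schauder}, it follows that
\begin{gather*}
\sup_K\,(|E_\zeta|+|\nabla E_\zeta|)\le C(1+|\zeta|)\,e^{|\Re\zeta|},\\
\|r_\zeta\|_{C^1(\overline G)}\le C\|E_\zeta\|_{C^3(\p G)}\le C(1+|\zeta|)^3e^{(1-\beta)|\Re\zeta|}.
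\end{gather*}
For null vectors $\zeta_1,\dots,\zeta_{m+1}$, invisibility gives
\[
\int q\,Q(E_{\zeta_1}-r_{\zeta_1},\dots,E_{\zeta_{m+1}}-r_{\zeta_{m+1}})\,dx=0.
\]
When this is expanded, every term but one contains some $r_{\zeta_l}$. Therefore
\begin{equation}\label{eq_gain}
\bigg|\int q\,Q(E_{\zeta_1},\dots,E_{\zeta_{m+1}})\,dx\bigg|
\le Ce^{-\beta\min_l|\Re\zeta_l|}\prod_{l=1}^{m+1}(1+|\zeta_l|)^3e^{|\Re\zeta_l|}.
\end{equation}

\smallskip
\emph{Step 2. The frequencies.} Fix $\xi\in\R^n$ with $\xi_1=0$. For large $\sigma>0$, put
\[
\theta=\sigma e_1+i\xi,\qquad a=e_1+ie_2,\qquad s=\frac{\sigma^2-|\xi|^2}{2m(\sigma-\xi_2)},\qquad \eta=\theta-msa.
\]
Then $a$ is null, and so is $\eta$, because $\eta\cdot\eta=\sigma^2-|\xi|^2-2ms(\sigma-\xi_2)$. Moreover, $s=\sigma/(2m)+O(1)$ and $\Re\eta=(\sigma/2+O(1))e_1$.

Let $t_1,\dots,t_m\in\C$ be fixed, and let $\zeta_1,\dots,\zeta_{m+1}$ be the null vectors
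\[
(s+t_1)a,\ \dots,\ (s+t_m)a,\ \eta,
\]
in any order. They are all $O(\sigma)$, the sum of the $|\Re\zeta_l|$ is $\sigma+O(1)$, and the least of them is $\sigma/(2m)+O(1)$. So \eqref{eq_gain} yields
\begin{equation}\label{eq_small}
\int q\,Q(E_{\zeta_1},\dots,E_{\zeta_{m+1}})\,dx=O(e^{c\sigma}),\qquad c=1-\frac{\beta}{3m}\in(0,1).
\end{equation}
Note that $c$ does not depend on $\xi$. We shall show that $q=0$ in the ball
\[
B_c=\kappa(\{y_1>c\})=\{x:\ x_1>c|x|^2\},
\]
which contains $e_1$.

\smallskip
\emph{Step 3. The case $L=\omega\cdot\nabla$.} Here $Q=P(\nabla u_1,\dots,\nabla u_m)\cdot\nabla u_{m+1}$, where $P$ is a symmetric $m$-linear map with $P(Y,\dots,Y)=m(\omega\cdot Y)^{m-1}Y$. Choose $t_1,\dots,t_m$ so that $\prod_j(1+t_jt)=1+t^m$ identically in $t$. Their elementary symmetric functions of degrees $1,\dots,m-1$ vanish, and their product is $1$. Thus $\sum_jt_j=0$, since $m\ge2$, and
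\begin{equation}\label{eq_roots}
P(X+t_1Y,\dots,X+t_mY)=P(X,\dots,X)+P(Y,\dots,Y),\qquad X,Y\in\C^n.
\end{equation}
Let $\varphi=a\cdot\kappa$. The matrix $|x|^2D\kappa(x)$ is orthogonal, so $\nabla\varphi\cdot\nabla\varphi=0$. Since $E_{(s+t)a}=e^{t\varphi}E_{sa}$, we have
\[
\nabla E_{(s+t)a}=e^{t\varphi}(X+tY),\qquad X=\nabla E_{sa},\quad Y=\Phi e^{s\varphi}\nabla\varphi.
\]
Using $\sum_j t_j=0$ and \eqref{eq_roots}, we obtain
\begin{align*}
Q(E_{(s+t_1)a},\dots,E_{(s+t_m)a},E_\eta)&-Q(E_{sa},\dots,E_{sa},E_\eta)\\
&=m\,\Phi^m(\omega\cdot\nabla\varphi)^{m-1}e^{ms\varphi}\,\nabla\varphi\cdot\nabla E_\eta\\
&=m\,\Phi^m(\omega\cdot\nabla\varphi)^{m-1}\,\nabla\varphi\cdot\nabla E_\theta.
\end{align*}
The last equality holds because $E_\theta=e^{ms\varphi}E_\eta$ and $\nabla\varphi\cdot\nabla\varphi=0$.

Multiply by $q$, integrate, and apply \eqref{eq_small} to both terms on the left. In the variable $y=\kappa(x)$, we have $dx=|y|^{-2n}dy$ and $\nabla\varphi\cdot\nabla_x=|y|^4a\cdot\nabla_y$. The result is
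\[
\int g(y)\,a\cdot\nabla\big(|y|^{n-2}e^{\theta\cdot y}\big)\,dy=O(e^{c\sigma}),\qquad
g=|y|^{4-2n}\big(q\,\Phi^m(\omega\cdot\nabla\varphi)^{m-1}\big)\circ\kappa.
\]
The function $g$ is bounded, and it is supported in the compact set $\kappa(K)\subset\{0<|y|\le1\}$. Lemma \ref{lem_laplace}, applied to $T=|y|^{n-2}a\cdot\nabla g$, gives
\[
(\p_{y_1}+i\p_{y_2})g=0\quad\text{in }\{y_1>c\}.
\]
A mollification of $g$ at scale $\varepsilon$ is thus holomorphic in $y_1+iy_2$ for $y_1>c+\varepsilon$, and it vanishes for $y_1>1+\varepsilon$. By the identity theorem it vanishes for $y_1>c+\varepsilon$. Letting $\varepsilon\to0$, we get $g=0$ in $\{y_1>c\}$.

Finally,
\[
|x|^4\,\omega\cdot\nabla\varphi=(a\cdot\omega)|x|^2-2(a\cdot x)(\omega\cdot x)
\]
is a non-zero polynomial: its value at $x=\omega$ is $-a\cdot\omega$, and if this number is zero, the polynomial is a product of two non-zero linear forms. Hence $\omega\cdot\nabla\varphi\ne0$ almost everywhere, and $q=0$ in $B_c$.

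\smallskip
\emph{Step 4. The case $L=1$.} Write $E=E_{sa}$. Since $E$ and $E_\eta$ are harmonic, the Leibniz rule gives
\[
Q(E,\dots,E,E_\eta)+m\,Q(E,\dots,E,E_\eta,E)=\Delta(E^mE_\eta)=\Delta(\Phi^{m+1}e^{\theta\cdot\kappa}).
\]
By \eqref{eq_small} with all $t_j=0$, Lemma \ref{lem_laplace} applies to the distribution
\[
\langle T,\psi\rangle=\int q\,\Delta\big(\Phi^{m+1}\,(\psi\circ\kappa)\big)\,dx,
\]
which is supported in $\kappa(K)$. It shows that $\Delta q=0$ in $B_c$. As $q$ vanishes in the non-empty open set $B\cap B_c$, it vanishes in $B_c$.
\end{proof}

\subsection{Moving the sources}

\begin{lem}\label{lem_move}
Let $q$ vanish in a connected open set $D\subset G$. If $q$ is invisible from a non-empty open set $V\subset D$, then it is invisible from $D$.
\end{lem}

\begin{proof}
Fix all the arguments of $Q$ but one in $C^\infty(\overline G)$, and let $\ell(u)$ denote $\int_G q\,Q\,dx$ as a function of the remaining argument $u$. It suffices to show that $\ell=0$ on $\mathcal A(V)$ implies $\ell=0$ on $\mathcal A(D)$, for we can then pass from $\mathcal A(V)$ to $\mathcal A(D)$ one argument at a time.

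The functional $\ell$ is bounded on $H^1_0(G)$, so $\ell(u)=\int_G\nabla W\cdot\nabla u\,dx$ for some $W\in H^1_0(G)$. Since $\ell=0$ on $C_0^\infty(D)$, the function $W$ is harmonic in $D$. For $u\in\mathcal A(D)$ we have
\[
\ell(u)=-\int_D W\Delta u\,dx.
\]
If $\ell=0$ on $\mathcal A(V)$, then $W=0$ in $V$, because $\Delta$ maps $\mathcal A(V)$ onto $C_0^\infty(V)$. By analyticity $W=0$ in $D$, and so $\ell=0$ on $\mathcal A(D)$.
\end{proof}

\subsection{From local to global. End of the proof of Theorem \ref{thm_density}}

Near a point of $\Gamma$, write $\Omega$ as the region below a graph, and raise the graph by a small non-negative bump function. This produces a bounded connected open set $G\supset\Omega$ with $C^\infty$ boundary, such that $G\setminus\overline\Omega$ contains a ball $V$ and the closure of $\p\Omega\setminus\p G$ lies in $\Gamma$. Extend $q$ by zero. Functions in $\mathcal A(V)$ restrict to functions in $\mathcal H_\Gamma$, so \eqref{eq_orth} shows that $q$ is invisible from $V$. By Lemma \ref{lem_move}, $q$ is invisible from the component $D$ of $G\setminus K$ that contains $V$.

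Suppose that $D\ne G$. Since $G$ is connected, $D$ has a boundary point $p\in G$, and necessarily $p\in K$. Choose $x_0\in D$ with $|x_0-p|<\frac12\dist(p,\p G)$, and let $B$ be the open ball with center $x_0$ and radius $\dist(x_0,K)$. Then $\overline B\subset G$ and $B\subset D$, while $\p B$ meets $K$. This contradicts Proposition \ref{prop_local}. Hence $D=G$, and $q=0$. \qed

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

Let $L=\omega\cdot\nabla$, and abbreviate $\gamma_j[u]=\gamma_j(x,u,\omega\cdot\nabla u)$. Suppose that $\gamma_1\ne\gamma_2$. By (i) and (ii), there is a least $m\ge2$ such that $\p_z^{m-1}(\gamma_1-\gamma_2)(x,\tau,0)$ is not identically zero in $(x,\tau)$. This function is entire in $\tau$ and $\Sigma$ has a limit point, so there is $\lambda\in\Sigma$ with
\[
q:=\frac{1}{(m-1)!}\,\p_z^{m-1}(\gamma_1-\gamma_2)(\cdot,\lambda,0)\ne0.
\]
By the choice of $m$, for $(\tau,z)$ near $(\lambda,0)$ and uniformly in $x$,
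\[
(\gamma_1-\gamma_2)(x,\tau,z)=z^{m-1}\big(q(x)+O(|\tau-\lambda|+|z|)\big).
\]

Take $v,w\in\mathcal H_\Gamma$. For small $\varepsilon>0$, let $u_j$ be the solution for $\gamma_j$ with boundary value $\lambda+\varepsilon v|_{\p\Omega}$. By Proposition \ref{prop_forward}, $u_j=\lambda+\varepsilon v+O(\varepsilon^2)$ in $C^1(\overline\Omega)$. Hence, uniformly in $\Omega$,
\begin{equation}\label{eq_diff}
\gamma_1[u_2]-\gamma_2[u_2]=\varepsilon^{m-1}q\,(Lv)^{m-1}+O(\varepsilon^m).
\end{equation}
Put $U=u_1-u_2\in H^1_0(\Omega)$, and consider the difference of the two currents,
\begin{align*}
J&=\gamma_1[u_1]\nabla u_1-\gamma_2[u_2]\nabla u_2\\
&=\gamma_1[u_1]\nabla U+(\gamma_1[u_1]-\gamma_1[u_2])\nabla u_2+(\gamma_1[u_2]-\gamma_2[u_2])\nabla u_2.
\end{align*}
We have $\gamma_1[u_1]=1+O(\varepsilon)$, $\gamma_1[u_1]-\gamma_1[u_2]=O(|U|+|\nabla U|)$, and $\nabla u_2=\varepsilon\nabla v+O(\varepsilon^2)$. Together with \eqref{eq_diff} and Poincar\'e's inequality, this gives
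\begin{equation}\label{eq_J}
J=\nabla U+\varepsilon^mq\,(Lv)^{m-1}\nabla v+R,\qquad
\|R\|_{L^2}\le C\varepsilon\|\nabla U\|_{L^2}+C\varepsilon^{m+1}.
\end{equation}

Now $\div J=0$ in $\Omega$, and $J\cdot\nu=0$ on $\Gamma$ by the equality of the Dirichlet--to--Neumann maps. Therefore
\[
\int_\Omega J\cdot\nabla\overline U\,dx=0,\qquad\int_\Omega J\cdot\nabla w\,dx=0.
\]
The first identity and \eqref{eq_J} show that $\|\nabla U\|_{L^2}=O(\varepsilon^m)$, and so $\|R\|_{L^2}=O(\varepsilon^{m+1})$. In the second, $\int_\Omega\nabla U\cdot\nabla w\,dx=0$, because $w$ is harmonic and $U\in H^1_0(\Omega)$. Dividing the second identity by $\varepsilon^m$ and letting $\varepsilon\to0$, we arrive at
\begin{equation}\label{eq_lin}
\int_\Omega q\,(Lv)^{m-1}\nabla v\cdot\nabla w\,dx=0,\qquad v,w\in\mathcal H_\Gamma.
\end{equation}
The integrand is $q\,Q(v,\dots,v,w)/m$, and $Q$ is symmetric in its first $m$ arguments, so \eqref{eq_orth} follows by polarization. Theorem \ref{thm_density} gives $q=0$, a contradiction. \qed

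\section{Proof of Theorem \ref{thm_semi}}\label{sec_semi}

Now let $L=1$, $\lambda=0$, and $\gamma_j[u]=\gamma_j(x,u)$. If $\gamma_1\ne\gamma_2$, then by (a) and (b) there are $m\ge2$ and a non-zero $q\in C^{1,\alpha}(\overline\Omega)$ such that
\[
(\gamma_1-\gamma_2)(x,\tau)=\tau^{m-1}(q(x)+O(|\tau|))
\]
for small $\tau$, uniformly in $x$. For $v\in\mathcal H_\Gamma$, the solutions with boundary value $\varepsilon v|_{\p\Omega}$ satisfy $u_j=\varepsilon v+O(\varepsilon^2)$ in $C^1(\overline\Omega)$, so \eqref{eq_diff} holds. The passage from \eqref{eq_diff} to \eqref{eq_lin} and \eqref{eq_orth} applies without change. Theorem \ref{thm_density} again gives $q=0$, a contradiction. \qed

\appendix

\section{Well-posedness of the forward problem}\label{app}

For completeness we include the standard argument, as in \cite{LLLS}, \cite{KKU}. It covers \eqref{eq_semi} as well, by taking $\lambda=0$ and $\gamma$ independent of $z$.

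\begin{prop}\label{prop_forward}
Let $\gamma$ satisfy (i), and let $\lambda\in\C$ be such that $\gamma(\cdot,\lambda,0)=1$. There is a neighborhood of $\lambda$ in $C^{2,\alpha}(\overline\Omega)$ that contains exactly one solution $u$ of \eqref{eq_quasi} for each sufficiently small $f\in C^{2,\alpha}(\p\Omega)$. If $v_f$ is the harmonic extension of $f$, then
\[
\|u-\lambda-v_f\|_{C^{2,\alpha}(\overline\Omega)}\le C\|f\|^2_{C^{2,\alpha}(\p\Omega)}.
\]
\end{prop}

\begin{proof}
By Cauchy's estimates, $\gamma=\sum_{j,k}\gamma_{jk}(x)\tau^jz^k$ with $\sum_{j,k}\|\gamma_{jk}\|_{C^{1,\alpha}}M^{j+k}<\infty$ for every $M>0$. Since $C^{1,\alpha}(\overline\Omega)$ is a Banach algebra, the map
\[
F(u)=\big(\div(\gamma(x,u,\omega\cdot\nabla u)\nabla u),\,u|_{\p\Omega}\big)
\]
is holomorphic from $C^{2,\alpha}(\overline\Omega)$ to $C^\alpha(\overline\Omega)\times C^{2,\alpha}(\p\Omega)$. We have $F(\lambda)=(0,\lambda)$, and $F'(\lambda)$ is the isomorphism \eqref{eq_schauder} for $G=\Omega$. By the inverse function theorem, $F$ has a holomorphic local inverse, and $u=F^{-1}(0,\lambda+f)$. The estimate is Taylor's formula for $F^{-1}$.
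\end{proof}

\end{document}
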